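\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The rank of an infinite-dimensional Wishart process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox, Cuchiero and Khedher showed that an infinite-dimensional Wishart process
with injective trace class covariance and bounded linear drift exists exactly
when its parameter $\alpha$ is a non-negative integer and its initial value has
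rank at most $\alpha$, and that it then has rank $\alpha$ at almost all times.
We give a short self-contained proof. A second moment estimate and a zero-one
law show that, at each positive time, any solution has rank $\alpha$ almost
surely. Both necessary conditions follow from this one fact, so the
classification of non-central Wishart distributions is not needed. The argument
applies to every $C_0$-semigroup and every covariance of infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of the theorem that says which
infinite-dimensional Wishart processes exist. Let $H$ be a separable real
Hilbert space of infinite dimension. The processes in question live in the cone
$S_1^+(H)$ of positive trace class operators and solve
\begin{equation}\label{eq:wishart}
dX_t=(\alpha Q+X_tA+A^*X_t)\,dt+\sqrt{X_t}\,dW_t\sqrt Q+\sqrt Q\,dW_t^*\sqrt{X_t},
\quad X_0=x_0,
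\end{equation}
in the weak sense recalled in Subsection~\ref{ssec:notation}. The data are a
real number $\alpha$, a bounded positive operator $Q$, and the generator $A$ of
a $C_0$-semigroup on $H$. The noise $W$ is a cylindrical Brownian motion on the
Hilbert--Schmidt operators.

The matrix-valued equation goes back to Bru~\cite{Bru}, who computed the
Laplace transform of its solutions and, for integer $\alpha$, obtained them as
squares of Gaussian processes. Their marginals are non-central Wishart
distributions. In dimension $d>\alpha+1$, such a distribution with invertible
scale matrix exists only if $\alpha\in\N=\{0,1,2,\dots\}$ and its
non-centrality parameter has rank at most $\alpha$. The central case is
Gindikin's theorem~\cite{Gin}; see~\cite{Sha,Sok} for elementary proofs. The
non-central case was settled by Letac and Massam~\cite{LM} through an explicit
decomposition of a critical Wishart measure, by Graczyk, Ma{\l}ecki and
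Mayerhofer~\cite{GMM} through the action of Wishart semigroups on symmetric
polynomials, and by Mayerhofer~\cite{May} through the zonal polynomial moments
of~\cite{PR}. Building on this classification, Cox, Cuchiero and Khedher
proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{CCK}}]\label{thm:main}
Let $A$ be bounded and let $Q\in S_1^+(H)$ be injective. Then
\eqref{eq:wishart} has a solution if and only if $\alpha\in\N$ and
$\rank(x_0)\le\alpha$ a.s. Every solution satisfies $\rank(X_t)=\alpha$ a.s.\
for almost all $t>0$.
\end{theorem}

The proof in~\cite{CCK} solves operator-valued Riccati equations to find the
Laplace transform of $X_t$, and applies the classification above to
finite-dimensional compressions. The rank of $X_t$ is found afterwards. The
upper bound comes from uniqueness in law, and the lower bound from It\^o's
formula for a determinant built on measurably chosen approximate eigenvectors
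\cite[Proposition~4.7 and Appendix~C]{CCK}.

We proceed in the opposite order and compute the rank first, without knowing
that $\alpha$ is an integer.

\begin{theorem}\label{thm:rank}
Let $\alpha\in\R$, let $A$ generate a $C_0$-semigroup, let $Q\in S^+(H)$ have
infinite rank, and let $X$ be a solution to~\eqref{eq:wishart}. Then
\[
\P(\rank(X_t)=\alpha)=1\qquad\text{for every }t>0.
\]
In particular, $\alpha\in\N$ and $\rank(x_0)\le\alpha$ a.s.
\end{theorem}

This contains all of Theorem~\ref{thm:main} except the construction of a
solution. Its proof consists of three observations about a large matrix
compression $Z$ of $X_t$.
\begin{enumerate}
\item\label{it:laplace} One bounded martingale gives the Laplace transform
of~$Z$.
\item\label{it:moment} The rank of $Z$ is the degree of the polynomial
$\lambda\mapsto\det(I+\lambda Z)$. Evaluating the Laplace transform at one and
at two Gaussian vectors shows that, as $\lambda\to\infty$, the variable
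$\lambda^{\alpha/2}\det(I+\lambda Z)^{-1/2}$ has mean bounded away from zero
and bounded second moment. So $\rank(Z)=\alpha$ with positive probability.
\item\label{it:zeroone} The compressions of $Z$ to two orthogonal subspaces are
independent. If both subspaces are generic, each compression tells whether
$\rank(Z)=\alpha$. So this event has probability zero or one.
\end{enumerate}

The formula in~\eqref{it:laplace} is the finite rank case of
\cite[Theorem~3.1]{CCK}, and the martingale is the one customary for affine
processes; in this case only matrix calculus is needed. Our construction of a
solution is that of~\cite{Bru} and \cite[Section~2]{CCK}, and is included for
completeness. The main simplification lies in~\eqref{it:moment}
and~\eqref{it:zeroone}. Together they replace the classification of non-central
Wishart distributions, the uniqueness in law, and the determinant argument.
Their ingredients are standard: the second moment method, the Gaussian integral
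for negative powers of a characteristic polynomial (common in random matrix
theory, see e.g.~\cite{FS}), and the independence of diagonal blocks of a
Wishart matrix (see \cite[Section~3.2]{Mui}). We do not know of an earlier
argument that combines them to identify $\alpha$ as a rank.

\subsection{Consequences for two open problems}
In \cite[Theorem~4.3]{CCK} the necessary conditions are extended to unbounded
$A$, assuming an integrability condition and the injectivity of $Q$ and of
$\e^{\tau A}$ for some $\tau>0$. Open problem~1.2 of~\cite{CCK} asks whether,
for injective $Q$, a non-injective semigroup can allow $\alpha\notin\N$. By
Theorem~\ref{thm:rank} it cannot. Open problem~1.3 of~\cite{CCK} asks which
$\alpha\notin\N$ can occur when $Q$ is not injective. None can, unless all the
operators $Q_t$ in~\eqref{eq:Qt} have finite rank; see Remark~\ref{rem:Qt}. We
do not treat that remaining case.

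\subsection{Structure of the note}
Section~\ref{sec:existence} constructs a solution and
Section~\ref{sec:laplace} computes the Laplace transform.
Section~\ref{sec:char} contains the rank argument and the proofs of both
theorems. A routine fact about test vectors is proved in
Appendix~\ref{app:test}.

\subsection{Notation}\label{ssec:notation}
We write $S^+(H)$ for the bounded positive semidefinite self-adjoint operators
on $H$, and $(L_2,\|\cdot\|_2)$ for spaces of Hilbert--Schmidt operators. The
domain $D(A)$ carries the graph norm. Recall that $D(A^2)$ is dense in $H$. For
$t>0$ the operator $Q_t\in S^+(H)$ is defined by
\begin{equation}\label{eq:Qt}
\langle Q_tg,h\rangle=\int_0^t\langle Q\e^{sA}g,\e^{sA}h\rangle\,ds,
\qquad g,h\in H.
\end{equation}

As in~\cite{CCK}, solutions are analytically and probabilistically weak. Thus a
\emph{solution} to~\eqref{eq:wishart} is a continuous adapted $S_1^+(H)$-valued
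process $X$ with $X_0=x_0$, defined on a filtered probability space
$(\Omega,\cF,(\cF_t)_{t\ge0},\P)$ with an $L_2(H)$-cylindrical Brownian motion
$W$, such that
\begin{equation}\label{eq:weak}
\begin{aligned}
d\langle X_sg,h\rangle
&=\big(\alpha\langle Qg,h\rangle+\langle X_sAg,h\rangle
  +\langle X_sg,Ah\rangle\big)\,ds\\
&\quad+\langle\sqrt{X_s}\,dW_s\sqrt Q\,g,h\rangle
  +\langle\sqrt{X_s}\,dW_s\sqrt Q\,h,g\rangle
\end{aligned}
\end{equation}
for all $g,h\in D(A)$. The initial value may be random, and no moments are
assumed. Every integral against $W$ below is of the form
$\int\tr(\Phi_s\,dW_s)$ for an $L_2(H)$-valued process $\Phi$. It is a
continuous local martingale with quadratic variation $\int\|\Phi_s\|_2^2\,ds$.

\section{Existence of Wishart processes with integer parameter}
\label{sec:existence}

Given an $H$-cylindrical Brownian motion $\beta$ and an $\cF_0$-measurable
vector $y_0$, consider the Ornstein--Uhlenbeck equation
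\begin{equation}\label{eq:OU}
d\langle y_t,h\rangle=\langle y_t,Ah\rangle\,dt
+\langle d\beta_t,\sqrt Q\,h\rangle,\qquad h\in D(A).
\end{equation}
If $A$ is bounded and $Q$ is of trace class, it has the continuous adapted
$H$-valued solution
\begin{equation}\label{eq:OUsol}
y_t=\e^{tA^*}\Big(y_0+\int_0^t\e^{-sA^*}\sqrt Q\,d\beta_s\Big).
\end{equation}
The construction needs nothing else from $A$ and $Q$.

\begin{proposition}\label{prop:existence}
Suppose that \eqref{eq:OU} has a continuous adapted $H$-valued solution for all
$\beta$ and $y_0$. If $\alpha\in\N$ and $\rank(x_0)\le\alpha$ a.s., then
\eqref{eq:wishart} has a solution.
\end{proposition}

\begin{proof}
For $\alpha=0$ take $X=0$. Let $\alpha\ge1$. Apply the Gram--Schmidt procedure
to the image under $\sqrt{x_0}$ of a fixed orthonormal basis of $H$, discarding
dependent vectors. This gives an $\cF_0$-measurable orthonormal basis of the
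range of $\sqrt{x_0}$, which we pad with zeros to a list $f_1,\dots,f_\alpha$.

Enlarging the probability space, take independent cylindrical Brownian motions
$B$ on $L_2(H,\R^\alpha)$ and $B'$ on $L_2(H)$, independent of $\cF_0$. Let
$y^i$ solve~\eqref{eq:OU} with $y_0^i=\sqrt{x_0}f_i$, driven by the $i$-th row
of $B$. Define $Y_t\colon H\to\R^\alpha$ by
$Y_th=(\langle y_t^i,h\rangle)_{i=1}^\alpha$, and put $X_t=Y_t^*Y_t$. Then $X$
is adapted and continuous in $S_1^+(H)$, and $X_0=x_0$. The product rule for
$\langle X_tg,h\rangle=\sum_i\langle y^i_t,g\rangle\langle y^i_t,h\rangle$
gives~\eqref{eq:weak} with $Y_s^*\,dB_s$ in place of $\sqrt{X_s}\,dW_s$.

Let $Y_s=U_s\sqrt{X_s}$ be the polar decomposition. The partial isometry
$U_s=\lim_{\delta\downarrow0}Y_s(X_s+\delta I)^{-1/2}$ is predictable, and
$\Pi_s=U_s^*U_s$ is the orthogonal projection onto the range of $X_s$. Set
\[
dW_s=U_s^*\,dB_s+(I-\Pi_s)\,dB'_s.
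\]
Since $\|U_s\Phi\|_2^2+\|(I-\Pi_s)\Phi\|_2^2=\|\Phi\|_2^2$ for all
$\Phi\in L_2(H)$, L\'evy's characterisation shows that $W$ is an
$L_2(H)$-cylindrical Brownian motion. Finally, $\sqrt{X_s}\,U_s^*=Y_s^*$ and
$\sqrt{X_s}(I-\Pi_s)=0$, so $\sqrt{X_s}\,dW_s=Y_s^*\,dB_s$.
\end{proof}

\begin{remark}
For unbounded $A$, the hypothesis on~\eqref{eq:OU} holds whenever
$\int_0^1s^{-\gamma}\|\sqrt Q\,\e^{sA}\|_2^2\,ds<\infty$ for some $\gamma>0$
\cite[Theorems~5.4 and~5.9]{DZ}, and hence whenever $Q$ is of trace class.
The existence result \cite[Theorem~2.1]{CCK} is stated under an integrability
condition without the weight $s^{-\gamma}$, but its proof also starts from a
continuous solution to~\eqref{eq:OU}. We make no claim about path continuity
under that condition alone. The point does not arise in
Theorems~\ref{thm:main} and~\ref{thm:rank}.
\end{remark}

\section{Laplace transforms of finite-dimensional compressions}
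\label{sec:laplace}

In this section $\alpha\in\R$, $Q\in S^+(H)$ and the generator $A$ are
arbitrary. We move the test vectors along the semigroup, which removes $A$ from
the equation and leaves a computation with matrices.

\begin{proposition}\label{prop:laplace}
Let $X$ be a solution to~\eqref{eq:wishart}, let $t>0$, and let
$P\colon\R^k\to H$ be linear with range in $D(A^2)$. Put
$\sigma=I+P^*Q_tP$. Then
\begin{equation}\label{eq:laplace}
\E\big[\e^{-\frac12\tr(P^*X_tP)}\,\big|\,\cF_0\big]
=\det(\sigma)^{-\alpha/2}
\exp\Big(-\tfrac12\tr\big(\sigma^{-1}P^*\e^{tA^*}x_0\,\e^{tA}P\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $s\in[0,t]$ put $P_s=\e^{(t-s)A}P$ and define the $k\times k$ matrices
\[
Z_s=P_s^*X_sP_s,\qquad q_s=P_s^*QP_s,\qquad
v_s=\Big(I+\int_s^tq_r\,dr\Big)^{-1}.
\]
The columns of $P_s$ are $C^1$ functions of $s$ with values in $D(A)$, and
$\dot P_s=-AP_s$. So Lemma~\ref{lem:test} gives
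\[
dZ_s=\alpha q_s\,ds+dM_s+dM_s^*,\qquad
dM_s=P_s^*\sqrt{X_s}\,dW_s\sqrt Q\,P_s.
\]
The local martingale $N=-\int\tr(v_s\,dM_s)$ satisfies
\[
d\langle N\rangle_s=\|\sqrt Q\,P_sv_sP_s^*\sqrt{X_s}\|_2^2\,ds
=\tr(v_sq_sv_sZ_s)\,ds.
\]
Let $F_s=\det(v_s)^{\alpha/2}\exp(-\frac12\tr(v_sZ_s))$. We have
$\dot v_s=v_sq_sv_s$ and $\frac{d}{ds}\log\det v_s=\tr(v_sq_s)$, so the two
terms containing $\alpha$ in $d\log F_s$ cancel, leaving
\[
d\log F_s=-\tr(v_s\,dM_s)-\tfrac12\tr(v_sq_sv_sZ_s)\,ds
=dN_s-\tfrac12\,d\langle N\rangle_s.
\]
Thus $F$ is a local martingale. It is bounded by the constant
$\max_{s\le t}\det(v_s)^{\alpha/2}$, whence $\E[F_t\,|\,\cF_0]=F_0$. As $v_t=I$
and $v_0=\sigma^{-1}$, this is~\eqref{eq:laplace}.
\end{proof}

\section{Characterisation of Wishart processes through their rank}
\label{sec:char}

We first read off the rank of a large random matrix from a Laplace transform of
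the form~\eqref{eq:laplace}, and then apply the result to compressions of
$X_t$.

\subsection{The rank of a large Wishart matrix}

\begin{proposition}\label{prop:matrix}
Let $\alpha\in\R$, let $n>\alpha$ be a positive integer, and let
$b\in S^+(\R^{2n})$. Let $Z$ be a random element of $S^+(\R^{2n})$ such that
$L(V):=\E\,\e^{-\frac12\tr(V^*ZV)}$ satisfies
\begin{equation}\label{eq:L}
L(V)=\det(I+V^*V)^{-\alpha/2}
\exp\Big(-\tfrac12\tr\big((I+V^*V)^{-1}V^*bV\big)\Big)
\end{equation}
for all $k\ge1$ and all $V\in\R^{2n\times k}$. Then $\rank(Z)=\alpha$ a.s.
\end{proposition}

\begin{proof}
Put $c=\e^{-\tr(b)/2}$. Since $0\le V(I+V^*V)^{-1}V^*\le I$, we have
\begin{equation}\label{eq:bounds}
c\,\det(I+V^*V)^{-\alpha/2}\le L(V)\le\det(I+V^*V)^{-\alpha/2}.
\end{equation}
As $L\le1$, the lower bound forces $\alpha\ge0$.

\smallskip
\emph{Step 1: the rank is $\alpha$ with positive probability.}
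For $\lambda\ge1$ let
\[
D_\lambda=\lambda^{\alpha/2}\det(I+\lambda Z)^{-1/2}.
\]
The polynomial $\lambda\mapsto\det(I+\lambda Z)$ has degree $\rank(Z)$. Hence
$D_\lambda$ converges pointwise to some $D_\infty\in[0,\infty]$ as
$\lambda\to\infty$, and
\begin{equation}\label{eq:event}
\{0<D_\infty<\infty\}=\{\rank(Z)=\alpha\}.
\end{equation}
Let $G_k$ be a $2n\times k$ matrix of independent standard Gaussians. For fixed
$z\in S^+(\R^{2n})$ we have the Gaussian integral
\[
\det(I+\lambda z)^{-k/2}=\E\,\e^{-\frac\lambda2\tr(G_k^*zG_k)}.
\]
By Fubini's theorem,
$\E D_\lambda^k=\lambda^{k\alpha/2}\,\E L(\sqrt\lambda\,G_k)$. Taking $k=1,2$
and using~\eqref{eq:bounds}, we get for all $\lambda\ge1$
\begin{align*}
\E D_\lambda&\ge c\,\E\big[(\lambda^{-1}+|G_1|^2)^{-\alpha/2}\big]
 \ge c\,\E\big[(1+|G_1|^2)^{-\alpha/2}\big]>0,\\
\E D_\lambda^2&\le\E\big[\det(\lambda^{-1}I+G_2^*G_2)^{-\alpha/2}\big]
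 \le\E\big[\det(G_2^*G_2)^{-\alpha/2}\big]<\infty.
\end{align*}
To see that the last expectation is finite, note that $\det(G_2^*G_2)^{1/2}$ is
the area of the parallelogram spanned by the columns of $G_2$. Its base and
height are distributed as the norms of independent standard Gaussian vectors in
$\R^{2n}$ and $\R^{2n-1}$, and $|x|^{-\alpha}$ is locally integrable in both
spaces because $\alpha<n\le2n-1$.

So $(D_\lambda)_{\lambda\ge1}$ is bounded in $L^2$. Therefore
$D_\infty<\infty$ a.s.\ by Fatou's lemma, and
$\E D_\infty=\lim_\lambda\E D_\lambda>0$ by uniform integrability. The
event~\eqref{eq:event} thus has positive probability.

\smallskip
\emph{Step 2: a zero-one law.}
If $V=(V_1\;V_2)$ with $V_1^*V_2=0$, then $I+V^*V$ is block diagonal, and
\eqref{eq:L} gives $L(V)=L(V_1)L(V_2)$. Let $O=(O_1\;O_2)$ be an orthogonal
$2n\times2n$ matrix, split into two blocks of $n$ columns. Taking
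$V_i=O_i\sqrt{u_i}$ with arbitrary $u_1,u_2\in S^+(\R^n)$, we see that the
joint Laplace transform of $O_1^*ZO_1$ and $O_2^*ZO_2$ factorises. So these two
matrices are independent, for every fixed $O$.

Under Haar measure, the range of each $O_i$ is distributed as the span of $n$
independent standard Gaussian vectors. For fixed $z\in S^+(\R^{2n})$, their
images under $\sqrt z$ are independent non-degenerate Gaussian vectors in the
range of $z$. Hence, for almost every $O$,
\[
\rank(O_i^*zO_i)=\rank(\sqrt z\,O_i)=\min(n,\rank(z)),\qquad i=1,2.
\]
By Fubini's theorem there is a fixed $O$ for which this holds a.s.\ with $z=Z$.
So $\min(n,\rank(Z))$ is independent of itself, and is therefore a.s.\
constant. Since $\alpha<n$, Step~1 shows that the constant is $\alpha$, and
thus $\rank(Z)=\alpha$ a.s.
\end{proof}

\begin{remark}
Step 1 works for $d\times d$ matrices whenever $0\le\alpha<d-1$. On its own it
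therefore proves that $\alpha$ is an integer in this range, which is the
necessity part of Gindikin's theorem.
\end{remark}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Fix $t>0$. If $Q_th=0$, then the continuous function
$s\mapsto\sqrt Q\,\e^{sA}h$ vanishes on $[0,t]$, and $s=0$ gives $Qh=0$. So
$\ker Q_t\subseteq\ker Q$ has infinite codimension.

Choose $g_1,g_2,\ldots\in D(A^2)$ recursively, with $g_i$ in the $i$-th ball of
a countable base of $H$ and outside the proper closed subspace
$\ker Q_t+\spn\{g_1,\dots,g_{i-1}\}$. The span of the $g_i$ is dense, and
$\langle Q_t\,\cdot,\cdot\rangle$ is an inner product on it. The Gram--Schmidt
procedure now gives $h_1,h_2,\ldots\in D(A^2)$ with dense span and
$\langle Q_th_i,h_j\rangle=\delta_{ij}$.

For a positive integer $n>\alpha$, let $J_n\colon\R^{2n}\to H$ have the columns
$h_1,\dots,h_{2n}$, so that $J_n^*Q_tJ_n=I$. Proposition~\ref{prop:laplace}
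with $P=J_nV$ shows that, almost surely, the regular conditional law of
$Z=J_n^*X_tJ_n$ given $\cF_0$ satisfies~\eqref{eq:L} with
$b=J_n^*\e^{tA^*}x_0\,\e^{tA}J_n$. One null set serves for all $V$, because
both sides of~\eqref{eq:L} are continuous in $V$. By
Proposition~\ref{prop:matrix}, almost surely
\[
\dim\sqrt{X_t}\big(\spn\{h_1,\dots,h_{2n}\}\big)=\rank(J_n^*X_tJ_n)=\alpha
\quad\text{for all such }n.
\]
As the $h_i$ have dense span, $\rank(X_t)=\rank(\sqrt{X_t})=\alpha$ a.s.

In particular, $\alpha\in\N$. The operators of rank at most $\alpha$ form a
closed set and $X_{1/m}\to x_0$ as $m\to\infty$, so $\rank(x_0)\le\alpha$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from~\eqref{eq:OUsol} and
Proposition~\ref{prop:existence}. An injective $Q$ has infinite rank, so the
remaining assertions follow from Theorem~\ref{thm:rank}.
\end{proof}

\begin{remark}\label{rem:Qt}
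The proof that $\rank(X_t)=\alpha$ a.s.\ used the hypothesis on $Q$ only to
show that $Q_t$ has infinite rank. So, whatever the rank of $Q$, a solution can
exist for some $\alpha\notin\N$ only if $Q_t$ has finite rank for every $t>0$.
\end{remark}

\appendix
\section{A lemma on time-dependent test vectors}\label{app:test}

\begin{lemma}\label{lem:test}
Let $X$ be a solution to~\eqref{eq:wishart} and let $g,h\in C^1([0,t];D(A))$.
Then \eqref{eq:weak} holds on $[0,t]$ with $g$, $h$, $Ag$, $Ah$ replaced by
$g_s$, $h_s$, $Ag_s+\dot g_s$, $Ah_s+\dot h_s$, respectively.
\end{lemma}

\begin{proof}
If $g$ and $h$ take values in a finite-dimensional subspace of $D(A)$, expand
them in a basis and apply the product rule to~\eqref{eq:weak}. In general, let
$\pi_m$ be finite rank orthogonal projections in the separable Hilbert space
$D(A)$ that converge strongly to the identity. The convergence is uniform on
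compact sets, so $\pi_mg\to g$ and $\pi_mh\to h$ in $C^1([0,t];D(A))$. Since
$\sup_{s\le t}\|X_s\|<\infty$ a.s., all integrands in the identity for $\pi_mg$
and $\pi_mh$ converge a.s.\ uniformly on $[0,t]$, the stochastic ones in
$L_2(H)$. Hence every term converges in probability to the corresponding term
for $g$ and $h$.
\end{proof}

\end{document}
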